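\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Question}[theorem]{Question}

\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\DGL}{DGL}

\title{Nearly cubic diameters for dual pairs \\ of spanning trees in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Riley and Thurston found planar graphs $G$ such that $G$ and its dual have diameter $O(n)$, while every dual pair of spanning trees $T,T^*$ has $\Diam T+\Diam T^*=\Omega(n^2)$. We raise this lower bound to $\Omega(n^3/\log n)$, and we prove that $O(n^3)$ can always be achieved. So the correct exponent is three. If the degrees in $G$ and its dual are bounded, as in the examples of Riley and Thurston, we show that $O(n^2)$ can always be achieved.

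\smallskip\noindent 2020 Mathematics Subject Classification: 05C10, 05C12, 05C05
\end{abstract}

\section{Introduction}

By a \emph{plane graph} we mean a finite connected multigraph, with loops allowed, embedded in the sphere. We identify the vertices of the dual $G^*$ with the faces of $G$, and each edge of $G$ with the edge of $G^*$ that crosses it. The edges omitted by a spanning tree $T$ of $G$ then form a spanning tree $T^*$ of $G^*$. Write $d_G$ for distance in $G$, counted in edges, and $\Diam G$ for the largest distance between two vertices. In the notation of \cite{GR3}, put
$$\DGL(G) \ = \ \min_T \, (\Diam T+\Diam T^*).$$

In the course of their work on van~Kampen diagrams, Gersten and Riley \cite{GR4} asked whether $T$ can always be chosen so that $\Diam T$ and $\Diam T^*$ are at most constant multiples of $\Diam G$ and $\Diam G^*$. Riley and Thurston \cite{RT} showed that it cannot. In their examples $G$ and $G^*$ have diameter $O(n)$ and degrees at most $6$, and $\DGL(G)=\Omega(n^2)$. This leaves a quantitative problem.

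\begin{Question}\label{qn}
How large can $\DGL(G)$ be when $G$ and $G^*$ have diameter at most $n$?
\end{Question}

We know of no earlier improvement on the quadratic lower bound, and of no earlier polynomial upper bound. The proof in \cite{RT} bounds $\DGL$ from below using the filling length of a disc. Riley and Thurston observe, by an argument from \cite{GR1}, that filling length is $O(n^2)$ when the faces have bounded degree; see \cite{LNR} for a Riemannian counterpart. This limits their method, but it does not bound $\DGL$ from above.

We answer Question~\ref{qn} to within a factor of $\log n$.

\begin{theorem}\label{lower}
For every $n\ge2$ there is a simple plane graph $G_n$ such that
\begin{equation}\label{small}
\Diam G_n\le 8n \quad\text{and}\quad \Diam G_n^*\le 8n,
\end{equation}
and such that every spanning tree $T$ of $G_n$ satisfies
\begin{equation}\label{large}
\Diam T+\Diam T^* \ \ge \ \frac{n^3}{4\lceil\log_2 4n\rceil}.
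\end{equation}
\end{theorem}

\begin{theorem}\label{upper}
There is a constant $C$ such that, for all $n\ge1$, every plane graph $G$ with $\Diam G\le n$ and $\Diam G^*\le n$ has $\DGL(G)\le Cn^3$.
\end{theorem}

The degrees in Theorem~\ref{lower} grow with $n$. This is unavoidable: for bounded degrees, the answer to Question~\ref{qn} has order exactly $n^2$, by \cite{RT} and the next theorem.

\begin{theorem}\label{bounded}
There is a constant $C$ such that, for all $n,\lambda\ge1$, if $G$ and $G^*$ have diameter at most $n$ and degrees at most $\lambda$, then $\DGL(G)\le C\lambda^4n^2$.
\end{theorem}

Theorem~\ref{lower} starts from a grid in which $T$ can travel cheaply only horizontally, and $T^*$ only vertically. A parity argument forces one of the two trees to pay about $n^2$ to reach some point on the boundary of the grid. That boundary has only $4n$ vertices, so a binary tree brings all of it within $O(\log n)$ of a base point, in both the graph and its dual. This tree does the job of the hyperbolic skirt in \cite{RT}, an idea that comes from the discs of Frankel and Katz \cite{FK}. We can therefore nest about $n/\log n$ generations of grids while keeping the diameters linear, and the costs add up.

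For the upper bounds we cut the graph into pieces along fundamental cycles of a breadth-first tree, a device familiar from Lipton and Tarjan \cite{LT}. We then recurse on the duals of the pieces. There are $O(n)$ rounds, and in each round crossing a piece costs $O(n^2)$. The difficulty is that a piece may be reachable only by crossing many others. Lemma~\ref{choose R} shows that, after $O(n)$ edges of the tree are fixed in advance, a piece that lies behind many others is correspondingly far from the base point. Its own recursion is then shorter, which repays the loss.

We use three standard facts about a plane graph $G$. The cycles of $G^*$ are the minimal edge cuts of $G$. A member of the mod $2$ cycle space of $G$ and one of $G^*$ have an even number of edges in common. If $K$ is a connected subgraph of $G$, then $K^*$ is obtained from $G^*$ by contracting the edges not in $K$.

\section{Constructing the graphs $G_n$}

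Fix $n\ge2$ and let $k=\lceil\log_2 4n\rceil$. Note that $k\le n+1$.

A \emph{rope} between two vertices consists of $n$ paths of length $n$ joining them, called \emph{strands}, which are disjoint except at their ends and are drawn side by side. The faces between consecutive strands are its \emph{gaps}.

Take the square grid with vertex set $\{0,\dots,n\}^2$. Keep the horizontal edges. Replace the vertical edge from $(x,y-1)$ to $(x,y)$ by a rope, which we say is in \emph{column} $x$ and \emph{row} $y$. Outside the grid, draw a rooted tree of height at most $k$ in which every non-leaf has two children, and whose leaves are the $4n$ boundary vertices of the grid in their cyclic order. Call the resulting plane graph $\Gamma$.

The tree divides the outside of the grid into $4n$ \emph{border faces}, one following each boundary vertex. A \emph{port} is a pair $(v,f)$, where $v$ is a boundary vertex and $f$ is the border face following it. The \emph{root vertex} $r$ of $\Gamma$ is the root of the tree. The \emph{root face} $r^*$ is the border face between the last leaf and the first; it is incident with $r$.

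Let $\Gamma_1=\Gamma$. To form $\Gamma_{i+1}$, start with $\Gamma$ and, for each port $(v,f)$, draw a copy of $\Gamma_i$ inside $f$ so that its root vertex is identified with $v$ and its root face merges with $f$. In the dual, this attaches a copy of $\Gamma_i^*$ to $\Gamma^*$ at the single vertex $f$. The root vertex and root face of $\Gamma_{i+1}$ are those of $\Gamma$. Finally, let
$$G_n=\Gamma_\ell, \quad\text{where } \ell=\lceil n/k\rceil .$$

\section{Diameter estimates}

We first prove (\ref{small}). Every port $(v,f)$ of $\Gamma$ satisfies
$$d_\Gamma(r,v)\le k \quad\text{and}\quad d_{\Gamma^*}(r^*,f)\le k.$$
The first inequality is clear. For the second, let $u$ be a vertex at depth $i$ in the tree. We claim that the border faces just before and just after the leaves below $u$ are within $i$ of $r^*$. For the root, both are $r^*$. Passing to the children of $u$ introduces one new face, and this is adjacent to the face before the leaves below $u$, across the edge from $u$ to its first child. The claim follows by induction.

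Every grid vertex is joined to the left side of the grid by at most $n$ horizontal edges. Every square face of the grid is joined to a border face by a dual path crossing at most $n$ horizontal edges. Vertices and gaps inside ropes are at most $n$ further away. So all vertices of $\Gamma$ are within $2n+k$ of $r$, and all faces are within $2n+k$ of $r^*$. By induction, the same holds for $\Gamma_i$ with $2n+ik$ in place of $2n+k$. As $\ell k\le n+k-1\le 2n$, we obtain (\ref{small}).

The source of (\ref{large}) is the following lemma.

\begin{lemma}\label{port}
For every spanning tree $T$ of $\Gamma$, some port $(v,f)$ satisfies
$$d_T(r,v)+d_{T^*}(r^*,f)\ \ge\ n^2/4 .$$
\end{lemma}

\begin{proof}
For $1\le x\le n$, let $A_x$ be the path from $(x,0)$ to $(x,n)$ along the leftmost strands of the ropes in column $x$. For $1\le y\le n$, let $B_y$ be the dual path that runs from the border face at the left of row $y$ to the border face at its right, crossing the lowest edge of every strand in that row. Then $A_x$ and $B_y$ have exactly one edge in common.

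Let $P_x$ be the path in $T$ with the same ends as $A_x$, and let $Q_y$ be the path in $T^*$ with the same ends as $B_y$. The mod $2$ sums $A_x+P_x$ and $B_y+Q_y$ lie in the cycle spaces of $\Gamma$ and $\Gamma^*$, so they share an even number of edges. But $P_x$ and $Q_y$ share none. Hence, for every pair $(x,y)$, either $P_x$ meets $B_y$ or $Q_y$ meets $A_x$.

In the first case $P_x$ uses an edge of a strand in row $y$. It does not end inside that strand, so it uses all $n$ of its edges. In the second case $Q_y$ crosses a strand of a rope in column $x$. It does not end in a gap, so it crosses all $n$ strands of that rope. Summing over the $n^2$ pairs gives
$$\sum_x |P_x|+\sum_y|Q_y| \ \ge\ n^3 .$$
So one of these $2n$ paths has length at least $n^2/2$. One of its ends is then at distance at least $n^2/4$ from $r$ in $T$, or from $r^*$ in $T^*$. That end is a boundary vertex or a border face, and so belongs to a port.
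\end{proof}

We claim that for every spanning tree $T$ of $\Gamma_i$ there are a vertex $v$ and a face $f$ with
$$d_T(r,v)+d_{T^*}(r^*,f)\ \ge\ in^2/4.$$
The case $i=1$ is Lemma~\ref{port}. A spanning tree of $\Gamma_{i+1}$ restricts to spanning trees of $\Gamma$ and of each copy of $\Gamma_i$, and its dual restricts to their duals. Choose a port by Lemma~\ref{port}, and apply the claim to the copy of $\Gamma_i$ at that port. Every path from $r$ into this copy passes through the vertex of the port, and every dual path from $r^*$ into it passes through the face of the port. So the distances add, which proves the claim. Taking $i=\ell\ge n/k$ gives (\ref{large}) and completes the proof of Theorem~\ref{lower}.

\section{Patches and pieces}

This section sets up the induction used for both upper bounds. Fix $n\ge1$.

A \emph{patch} is a triple $(H,r,M)$, where $H$ is a plane graph, $r$ is a vertex, and $M$ is a non-empty set of at most $8n$ faces incident with $r$, such that
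$$a:=\max_v d_H(v,r)\le n \quad\text{and}\quad b:=\max_f d_{H^*}(f,M)\le n .$$
Its \emph{depth} is $a+b$. A spanning tree $T$ of $H$ is \emph{$(L,D)$-good} if
\begin{enumerate}
\item[(i)] any two faces in $M$ are within distance $L$ in $T^*$, and
\item[(ii)] every vertex is within $D$ of $r$ in $T$, and every face is within $D$ of $M$ in $T^*$.
\end{enumerate}
A graph $G$ as in Theorem~\ref{upper} becomes a patch of depth at most $2n$ when we choose any vertex $r$ and let $M$ consist of one face at $r$. An $(L,D)$-good tree for this patch shows that $\DGL(G)\le 4D$.

A \emph{piece} of a patch is a non-empty set $W$ of vertices, with $r\notin W$, such that the induced subgraphs $H[W]$ and $H-W$ are connected and at most $8n$ edges leave $W$. The subgraph $H-W$ and the edges leaving $W$ all lie in a single face $o_W$ of $H[W]$. The other faces of $H[W]$ are faces of $H$; we call them the \emph{inner faces} of $W$. Let $M_W$ be the set of vertices of $W$ that have a neighbour outside $W$, and let $\delta_W=d_H(r,W)\ge1$.

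\begin{lemma}\label{subpatch}
If $W$ is a piece of a patch of depth $h$, then
$$H_W:=(H[W]^*,\,o_W,\,M_W)$$
is a patch of depth at most $h-\delta_W$, with fewer edges than $H$.
\end{lemma}

\begin{proof}
The vertices in $M_W$ are incident with $o_W$, and there are between $1$ and $8n$ of them. The graph $H[W]^*$ is a contraction of $H^*$ in which all the faces in $M$ become $o_W$. So each of its vertices is within $b$ of $o_W$. Given $v\in W$, follow a shortest path from $v$ to $r$ until it is first about to leave $W$. This reaches $M_W$ within $H[W]$ in at most $a-\delta_W$ steps. Finally, the edges leaving $W$ are not in $H[W]$.
\end{proof}

We describe a good tree for $H_W$ by its dual, which is a spanning tree $T_W$ of $H[W]$. Thus we call $T_W$ \emph{$(L,D)$-good} if, in $T_W$, any two vertices of $M_W$ are within $L$ and every vertex is within $D$ of $M_W$, and if every face of $H[W]$ is within $D$ of $o_W$ in $T_W^*$.

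Given a family of disjoint pieces, call an edge of $H$ \emph{loose} if it lies in none of the graphs $H[W]$. Call a face of $H$ \emph{loose} if it is not an inner face of any piece in the family. The faces in $M$ are loose.

\begin{lemma}\label{assemble}
Suppose that each piece $W$ in the family has an $(L,D_W)$-good tree $T_W$, and that $T$ is a spanning tree of $H$ containing every $T_W$. Suppose that every path of loose edges in $T^*$ has length at most $L$. Then, in $T^*$, any two loose faces are within $L$ of each other, and every inner face of $W$ is within $D_W+L$ of $M$.
\end{lemma}

\begin{proof}
Let $e$ be an edge of $H[W]$ that is not in $T$. It closes a cycle with $T_W$, and $e$ is the only edge of $T^*$ on this cycle. All loose faces lie in $o_W$, and hence on the same side of the cycle. So the path in $T^*$ between two loose faces does not use $e$. Such a path therefore consists of loose edges, which proves the first assertion.

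The path in $T_W^*$ from an inner face of $W$ to $o_W$ is also a path in $T^*$. There it ends at a face of $H$ that lies in $o_W$ and has an edge of $H[W]$ on its boundary. This face is not an inner face of $W$ or of any other piece, so it is loose. The second assertion follows.
\end{proof}

\section{The cubic upper bound}

Theorem~\ref{upper} is a consequence of the following statement.

\begin{prop}\label{main}
Let $L=36n^2$ and $D(h)=24L(h+n)$. Every patch of depth $h$ has an $(L,D(h))$-good spanning tree.
\end{prop}

Fix a patch $(H,r,M)$ with vertex set $V$. We begin by dividing it into pieces.

Let $S$ be a breadth-first spanning forest of $H^*$ rooted at $M$. Each component of $S$ contains one face of $M$, and every path in $S$ has length at most $2n$. Let $Y$ be the spanning subgraph of $H$ formed by the edges not in $S$. It is connected because $S$ contains no cut of $H$, and by Euler's formula it has $|V|+|M|-2$ edges. Every cycle of $Y$ passes through $r$: otherwise the path in $S$ to $M$ from a face on the side away from $r$ would have to cross the cycle.

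Delete the loops of $Y$, and split $r$ into \emph{new leaves}, one for each remaining edge at $r$. This gives a forest $\hat Y$, each component of which contains a new leaf.

Fix a breadth-first spanning tree $T_0$ of $H$ rooted at $r$. Let $F$ be a subtree of $T_0$ containing $r$, to be chosen below, and let $R$ be its vertex set. The \emph{terminals} of $\hat Y$ are the new leaves and the vertices of $R\smallsetminus\{r\}$. The cycle space of $Y$ has dimension $|M|-1$, so
\begin{equation}\label{count}
\sum_Z \big(\text{number of terminals in } Z \, - \, 1\big) \ \le\ |M|+|R|-2,
\end{equation}
where $Z$ runs over the components of $\hat Y$.

The \emph{branches} at a vertex $x\in Z$ are the components of $Z-x$. A \emph{node} is a non-terminal vertex at which at least three branches contain terminals. Let $\mathcal W$ be the family of vertex sets of the components that remain when all terminals and nodes are deleted from $\hat Y$.

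\begin{lemma}\label{pieces}
Each $W\in\mathcal W$ has one or two neighbours in $\hat Y$, and is a piece.
\end{lemma}

\begin{proof}
Each edge of $\hat Y$ leaving $W$ leads to a terminal or a node, so there is a terminal on its far side. There is at least one such edge. If there were three, the median of their far ends would be a node lying in $W$. So there are one or two.

Every vertex of $\hat Y$ outside $W$ is joined to a terminal by a path avoiding $W$, and $F$ connects the terminals in $H$. So $H-W$ is connected, and clearly $H[W]$ is too. The edges of $H$ leaving $W$ therefore form a cycle in $H^*$. At most two of them are in $Y$, and the rest form at most two paths in $S$. So there are at most $4n+2\le 8n$ of them.
\end{proof}

The \emph{rank} of a terminal is $0$. The rank of a node is the least number of nodes, including itself, on a path in $\hat Y$ from it to a terminal. The rank of a piece $W\in\mathcal W$ is the least rank of its neighbours in $\hat Y$.

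\begin{lemma}\label{growth}
At a node of rank at least $j\ge1$, every branch that contains a terminal contains at least $2^{j-1}$ terminals.
\end{lemma}

\begin{proof}
Suppose that a branch at $x$ contains a terminal, and that every path from $x$ to a terminal in this branch meets at least $i$ nodes other than $x$. We show by induction on $i$ that the branch contains at least $2^i$ terminals. This is clear for $i=0$. For $i\ge1$, let $x'$ be the first node after $x$ on one such path. At least two branches at $x'$ contain terminals and avoid $x$, and each satisfies the hypothesis with $i-1$.
\end{proof}

We now choose $F$ so that pieces of high rank are far from $r$.

\begin{lemma}\label{choose R}
The tree $F$ can be chosen so that $|R|\le4n$ and every piece $W\in\mathcal W$ of rank $j\ge12$ has $\delta_W>j$.
\end{lemma}

\begin{proof}
Start with $R=\{r\}$. Whenever a piece $W\in\mathcal W$ of rank $j\ge12$ contains a vertex $y$ with $d_H(r,y)\le j$, add to $F$ the path in $T_0$ from $r$ to $y$, and recompute the nodes, pieces and ranks. Call this a \emph{$j$-move}. It adds at least one and at most $j$ vertices to $R$, so the process stops. Throughout, terminals remain terminals, and nodes remain nodes or become terminals.

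It remains to bound the final value of $|R|$. Let $N$ be the final number of terminals in those components of $\hat Y$ that have at least two. By (\ref{count}),
$$N\le2(8n+|R|).$$

Fix $j\ge 12$ and put $s=2^{j-1}$. Call an edge of $\hat Y$ \emph{heavy} if, at the end of the process, its component has at least $s$ terminals on each side of it. The heavy edges in a component form a subtree, whose leaves cut off disjoint sets of at least $s$ terminals each. So the forest of heavy edges has at most $N/s$ leaves. Call a vertex a \emph{fork} if it meets at least three heavy edges, and call a maximal heavy path with no fork in its interior a \emph{segment}. There are at most $N/s$ forks and at most $2N/s$ segments. Lemma~\ref{growth} gives the following.

\begin{itemize}
\item[($*$)] If at some stage $x$ is a node of rank at least $j$, then every edge from $x$ into a branch that contains a terminal at that stage is heavy. In particular, $x$ is a fork.
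\end{itemize}

Consider first the $j$-moves in which $W$ has two neighbours. Both are nodes of rank at least $j$. So the path $I$ between them in $\hat Y$ is heavy and joins two forks, and is thus a union of segments. Before the move, the interior of $I$ contains no node or terminal. Afterwards it contains one, namely the vertex of $I$ nearest to $y$.

Let $I'$ be the path belonging to a later move of this kind, and suppose that $I'$ shares an edge with $I$. If $I'\not\subseteq I$, then $I'$ leaves $I$ at a vertex $z$ in the interior of $I'$. Either $z$ is an end of $I$, or three branches at $z$ contain terminals at the time of the later move. In both cases $z$ is then a node or a terminal, which is impossible. So $I'\subseteq I$, and the inclusion is proper by the previous paragraph. These moves therefore give distinct non-empty sets of segments, any two of which are nested or disjoint. Such a family has at most twice as many members as there are segments. So there are at most $4N/s$ of these moves.

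Next consider the $j$-moves in which $W$ has a single neighbour $x$. Then $x$ is a fork, and $W$ is a whole branch at $x$, which acquires its first terminal in this move. So different moves of this kind at $x$ use different branches. If such a move is followed by another at $x$, then the edge from $x$ into $W$ is heavy, by ($*$). The number of these moves at $x$ is therefore at most one more than the number of heavy edges at $x$. Summing over the forks, there are at most $N/s+4N/s$ of them.

Altogether there are at most $9N/s=18N/2^j$ $j$-moves. Hence
$$|R|-1\ \le\ 36\,(8n+|R|)\sum_{j\ge12}\frac{j}{2^j}\ =\ \frac{36\cdot13}{2048}\,(8n+|R|)\ <\ \frac{8n+|R|}{4},$$
and so $|R|<(8n+4)/3\le4n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
We use induction on the number of edges. Choose $F$ as in Lemma~\ref{choose R}. By Lemmas~\ref{subpatch} and~\ref{pieces} and the induction hypothesis, each $W\in\mathcal W$ has an $(L,D(h-\delta_W))$-good tree $T_W$. (If $H$ has no edges, there are no pieces and the hypothesis is not needed.)

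We assign an edge of $\hat Y$, called a \emph{door}, to each piece and each node. The door of a piece is its edge to a neighbour of least rank. The door of a node is the first edge of a path from it to a terminal with as few nodes as possible. The door of a node of rank $j$ leads either to a node or terminal of rank $j-1$, or into a piece whose own door leads to such a vertex. So the doors are distinct, and following them always leads to $R$. Hence $F$, the doors and the trees $T_W$ together form a spanning tree $T$ of $H$.

\emph{Distances in $T^*$.} The doors and the edges of $Y$ inside pieces account for $|V|-|R|$ edges of $Y$. So $T^*$ contains at most $|M|+|R|-2\le12n-2$ loose edges of $Y$. The other edges on a path of loose edges in $T^*$ form at most $12n-1$ paths in $S$. Such a path therefore has length at most $12n(2n+1)\le L$. By Lemma~\ref{assemble}, condition (i) holds, every loose face is within $L$ of $M$, and every inner face of $W$ is within $D(h-\delta_W)+L\le D(h)$ of $M$.

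\emph{Distances in $T$.} Vertices of $R$ are within $n$ of $r$. Following doors from a node of rank $j$, we reach a vertex of rank $j-1$ in at most $L+2$ steps, because any piece $W$ on the way is crossed between two vertices of $M_W$. So such a node is within
$$j(L+2)+n\ \le\ 2jL$$
of $r$. By (\ref{count}) and Lemma~\ref{growth} we have $2^{j-1}\le12n$. Thus $j\le5n$ and $2jL\le D(h)$.

Finally, let $v$ lie in a piece $W$ of rank $j$. Lemma~\ref{choose R} gives $j+1\le12\delta_W$. The vertex $v$ is within $D(h-\delta_W)+L$ of the door of $W$. So
\begin{align*}
d_T(v,r)\ &\le\ D(h-\delta_W)+L+1+j(L+2)+n\\
&\le\ D(h-\delta_W)+2(j+1)L\\
&\le\ D(h-\delta_W)+24L\delta_W\ =\ D(h).
\end{align*}
This proves (ii).
\end{proof}

Applied to $G$, the proposition gives $\DGL(G)\le4D(2n)=O(n^3)$, which is Theorem~\ref{upper}.

\section{Graphs of bounded degree}

When the degrees are bounded, a bounded number of pieces suffices in each component of $H-r$, and we need only count the loose edges.

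Call a patch \emph{tame} if $r$ has degree at most $8\lambda n$, while all other vertices and all faces have degree at most $\lambda$. If $W$ is a piece of a tame patch, then $H_W$ is tame. Indeed, the only degree to check is that of $o_W$. A face of $H$ that lies in $o_W$ and has an edge of $H[W]$ on its boundary is also incident with an edge leaving $W$. Those edges form a cycle in $H^*$ of length at most $8n$. So at most $8n$ faces contribute to the degree of $o_W$, and each contributes at most $\lambda$.

\begin{prop}\label{tame}
Let $L=152\lambda^2n$ and $D(h)=17\lambda^2L(h+1)$. Every tame patch of depth $h$ has an $(L,D(h))$-good spanning tree.
\end{prop}

\begin{proof}
Again we use induction on the number of edges. Let $Z$ be a component of $H-r$. As in Lemma~\ref{subpatch}, every face of $Z$ is within distance $n$ in $Z^*$ of the face containing $r$. Take a breadth-first tree of $Z^*$ rooted at that face, and let $Y_Z$ be the dual spanning tree of $Z$. The fundamental cut in $Z$ of an edge of $Y_Z$ is a fundamental cycle of the breadth-first tree, so it has at most $2n+1$ edges.

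Add to $Y_Z$ the edges from $Z$ to $r$, each ending at a separate new leaf, called a \emph{terminal}. Root the resulting tree at a terminal. Repeatedly choose a lowest vertex of $Z$ that has more than $n$ terminals below it which are not separated from it by a chosen vertex. When no such vertex remains, define the \emph{nodes} to be the chosen vertices together with the lowest common ancestors of pairs of them.

Each chosen vertex accounts for more than $n$ terminals of its own, and adding common ancestors at most doubles the count. There are at most $8\lambda n$ terminals over all components $Z$, so there are at most $16\lambda$ nodes in all.

Let $W$ be the vertex set of a component of $Y_Z$ with the nodes deleted. It is adjacent in $Y_Z$ to at most one node above it and at most one below it. Every edge of $Z$ leaving $W$ lies in the fundamental cut of one of the corresponding edges, and at most $n+1$ edges join $W$ to $r$. So at most $5n+3\le8n$ edges leave $W$. The root is a terminal and every node has a terminal below it, so $H-W$ is connected. Thus $W$ is a piece. By Lemma~\ref{subpatch} and induction, it has an $(L,D(h-1))$-good tree $T_W$. Extend the union of these trees to a spanning tree $T$ of $H$ in any way.

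Each piece is either a whole component of $H-r$ or is adjacent to a node, and there are at most $16\lambda^2$ pieces of the second kind. A loose edge meets $r$, meets a node, or leaves a piece of the second kind. So the number of loose edges is at most
$$8\lambda n+16\lambda^2+128\lambda^2n\ \le\ L .$$
Lemma~\ref{assemble} now gives (i), and shows that every face is within $D(h-1)+L\le D(h)$ of $M$ in $T^*$.

A path in $T$ starting at $r$ enters only one component of $H-r$, so it meets at most $16\lambda^2$ pieces. It uses at most $L$ loose edges and at most $L$ edges in each piece that it crosses. If it ends in a piece, it uses at most $L+D(h-1)$ edges there. Its length is therefore at most $D(h-1)+17\lambda^2L=D(h)$.
\end{proof}

A graph $G$ as in Theorem~\ref{bounded} gives a tame patch. So $\DGL(G)\le4D(2n)=O(\lambda^4n^2)$, which proves that theorem.

\section{Two concluding remarks}

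A factor of $\log n$ separates Theorems~\ref{lower} and~\ref{upper}, and we have not been able to remove it. In the lower bound it arises because reaching the $4n$ ports of each grid uses up about $\log n$ of the available diameter. Each round of the upper bound, by contrast, is guaranteed to reduce the depth only by one.

Theorem~\ref{bounded} needs degree bounds in both $G$ and $G^*$, whereas our graphs $G_n$ have both vertices and faces of large degree. The case closest to van~Kampen diagrams is the intermediate one, in which only the faces have bounded degree. There the answer to Question~\ref{qn} is $\Omega(n^2)$ by \cite{RT} and $O(n^3)$ by Theorem~\ref{upper}. We do not know the exponent.

\end{document}
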